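\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\Greedy}{\textsf{Greedy}}

\title{A Short Proof for Monotone Submodular Maximization\\ over the Integer Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soma and Yoshida showed that a monotone DR-submodular function on $\Z_+^n$ can be maximized within a factor of $1-1/\ee-\epsilon$ in polynomial time under a cardinality, polymatroid, or knapsack constraint.
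We give a short, self-contained proof of this result.
All three algorithms are built on one greedy procedure, which we analyze as if it added a single unit at a time.
The running time is unchanged for a cardinality constraint and is smaller for the other two.

For functions that are only lattice submodular, we obtain the same ratio in polynomial time under a cardinality or knapsack constraint.
The algorithm of Soma and Yoshida for this additional case is incorrect, and we do not reach the running time stated for it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many allocation problems ask how much of each item to take, as when an advertising budget is divided among media~\cite{SKIK14}.
The objective is then a function $f:\Z_+^E\to\R_+$, where $E$ is a set of $n$ items.
Submodularity has two standard meanings on this domain.
The function $f$ is \emph{lattice submodular} if $f(x)+f(y)\ge f(x\vee y)+f(x\wedge y)$ for all $x$ and $y$, where $\vee$ and $\wedge$ take maxima and minima entry by entry.
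It is \emph{DR-submodular} if it has the stronger \emph{diminishing return property}: $f(x+\chi_e)-f(x)\ge f(y+\chi_e)-f(y)$ whenever $x\le y$, where $\chi_e$ is the unit vector of $e\in E$.

A DR-submodular function can be viewed as a submodular set function on many copies of each item.
Multiplicities are written in binary, however, so there may be exponentially many copies.
Soma and Yoshida~\cite{SY18} overcame this obstacle and obtained polynomial-time $(1-1/\ee-\epsilon)$-approximations for three types of constraints, with a separate analysis for each.
We show that the copies can be kept in the analysis even though the algorithm never lists them, and that this removes most of the work.

\subsection{Main Results}

Let $f$ be non-negative, monotone, and given by an evaluation oracle.
Each algorithm below has approximation ratio $1-1/\ee-\epsilon$.
The first three are for DR-submodular $f$, and together they give the main result of~\cite{SY18} within the running times stated there.

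\begin{description}
\item[Cardinality Constraint (Theorem~\ref{thm:card}):]
For the constraints $x\le c$ and $\sum_e x(e)\le r$, we give a deterministic algorithm with running time $O(\frac n\epsilon\log\|c\|_\infty\log\frac r\epsilon)$, as in~\cite{SY18}.

\item[Polymatroid Constraint (Theorem~\ref{thm:poly}):]
For the constraint $x\in P$, where $P$ is an integral polymatroid of rank $r$ with an independence oracle, we give a randomized algorithm with running time $O(\frac{n^3}{\epsilon^4}\log\frac n\epsilon\log r\log\frac r\epsilon)$.
The bound in~\cite{SY18} is $O(\frac{n^3}{\epsilon^5}\log^3\frac n\epsilon\log^2 r+n^8)$.

\item[Knapsack Constraint (Theorem~\ref{thm:knap}):]
For the constraints $x\le c$ and $w^\top x\le1$, we give a deterministic algorithm with running time $O(\frac{n^3}{\epsilon}\log\|c\|_\infty\log\frac1{\epsilon\wmin})$, where $\wmin=\min_e w(e)$.
This improves on~\cite{SY18} by a factor of at least $n/\epsilon^3$, and it does not depend on the values of $f$.

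\item[Lattice Submodular Case (Theorem~\ref{thm:lattice}):]
For lattice submodular $f$, we give a deterministic polynomial-time algorithm under a knapsack constraint, and hence under a cardinality constraint.
For the latter, \cite{SY18} states a running time of $n/\epsilon^2$ times logarithmic factors.
\emph{We do not prove that bound.}
An error in its proof was reported in~\cite[Appendix~A]{FK20}, and Remark~\ref{rem:counter} shows that the algorithm itself has no constant approximation ratio.
Our bound is cubic in $n$. Together with~\cite{EN19}, our reduction also gives nearly linear randomized time for each fixed $\epsilon$.
\end{description}

\subsection{Technical Contribution}

We use the decreasing-threshold greedy algorithm of Badanidiyuru and Vondr\'ak~\cite{BV14}, accelerated by binary search as in~\cite{SY18}.
Our search tests the gain of the last unit added, whereas the search in~\cite{SY18} tests the average gain of a block.
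It therefore reproduces exactly a run that adds one unit at a time, and the analysis of this run involves no step sizes.
The rest of the proof rests on three observations.

\begin{description}
\item[Guessing Two Units:]
For a knapsack constraint, it suffices to guess two units of an optimal solution, and there are $O(n^2)$ choices.
No multiplicities or function values need to be guessed.
The short argument of Feldman, Nutov, and Shoham~\cite{FNS23} for set functions then applies to the units.

\item[Separable Directions:]
In the continuous greedy method, we choose a direction by maximizing a separable concave function, which the same greedy procedure can do.
We regard the direction as $n$ blocks, one for each coordinate.
The classical estimate~\cite{CCPV11}, which counts only the outcomes where exactly one element is added, then works with $n/\epsilon$ steps whatever the rank.
We need no derivatives of the extension at its break points, no concavity along arbitrary non-negative directions, and no exchange map between bases.

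\item[Rounding inside the Polymatroid:]
Our fractional solution has denominator $n/\epsilon$.
Pipage rounding can thus be carried out in $P$ directly, by testing neighboring grid points, without a passage to matroids or a convex decomposition.
\end{description}

The only outside result used for Theorems~\ref{thm:card}--\ref{thm:knap} is Chernoff's bound.

\subsection{Related Work}

For monotone submodular set functions, the ratio $1-1/\ee$ was obtained by Nemhauser, Wolsey, and Fisher~\cite{NWF78} for a cardinality constraint, by Sviridenko~\cite{Svi04} for a knapsack constraint, and by Calinescu, Chekuri, P\'al, and Vondr\'ak~\cite{CCPV11} for a matroid constraint.
It cannot be improved with polynomially many queries~\cite{NW78}.
Sviridenko's algorithm guesses three elements, and two were later shown to suffice~\cite{FNS23,KSS21}.
Pipage rounding is due to Ageev and Sviridenko~\cite{AS04}; we adapt its randomized form for matroids~\cite{CCPV11,CVZ10}.
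Recently, Ganz Rozenman, Kulik, Schwartz, and Singh~\cite{GKSS26} gave a simple algorithm for matroids that needs no rounding.
Its number of swaps is proportional to the rank, so on the copies it would take pseudo-polynomial time.

Over the integer lattice, Soma, Kakimura, Inaba, and Kawarabayashi~\cite{SKIK14} gave a pseudo-polynomial algorithm for lattice submodular functions under a knapsack constraint, and Feldman and Karbasi~\cite{FK20} treated a continuous analogue.
The simplest earlier proof of the main result of~\cite{SY18} that we know is by Ene and Nguyen~\cite{EN16}.
They split each coordinate into blocks whose sizes are powers of two and then invoke algorithms for set functions.
For polymatroids, their proof combines this reduction with submodular function minimization, the ellipsoid method, the continuous greedy theorem, and the reduction to matroid rounding from~\cite{SY18}; it gives an unspecified polynomial running time.
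Our proof uses none of these results.
We do take the continuous extension from~\cite{SY18} and the coordinate-wise use of Jensen's inequality from~\cite{EN16}.
That greedy maximizes separable concave functions over polymatroids is classical~\cite{FG86}; we prove the approximate version we need.

\subsection{Organization of This Paper}

Section~\ref{sec:pre} fixes notation and proves the basic facts we use.
Section~\ref{sec:card} introduces the greedy procedure and applies it to cardinality constraints.
Polymatroid constraints are treated in Section~\ref{sec:poly}, and knapsack constraints, including the lattice submodular case, in Section~\ref{sec:knap}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notation}
We write $x(X)=\sum_{e\in X}x(e)$ for $X\subseteq E$, and $f(z\mid x)=f(x+z)-f(x)$.
An optimal solution is denoted by $x^*$ and its value by $\OPT$.
Subtracting a constant, we may assume $f(\zero)=0$, and we ignore the trivial case $\OPT=0$.
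We assume that $1/\epsilon$ is an integer and $\epsilon\le1/12$.
The ratios we prove have the form $1-1/\ee-O(\epsilon)$, and dividing $\epsilon$ by a constant gives $1-1/\ee-\epsilon$.
An oracle call, an arithmetic operation, or a toss of a biased coin takes unit time.
In running times, $\log t$ stands for $\log_2(2+t)$.

\begin{lemma}[Chernoff's bound; see~\cite{BV14}]\label{lem:chernoff}
Let $X$ be the average of $m$ independent random variables with values in $[0,M]$, and let $\mu=\E[X]$.
For $\alpha,\beta\in(0,1]$, we have $\Pr[\,|X-\mu|>\alpha\mu+\beta M\,]\le2\exp(-m\alpha\beta/3)$.
\end{lemma}

\subsection{The Diminishing Return Property}

Except in Section~\ref{sec:lattice}, $f$ is monotone and DR-submodular.
Adding the units of $z\in\Z_+^E$ one at a time shows that $f(z\mid y)\le f(z\mid x)$ for $x\le y$.
It follows that
\begin{equation}\label{eq:subadd}
f(z+z'\mid x)\le f(z\mid x)+f(z'\mid x)\qquad(x,z,z'\in\Z_+^E).
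\end{equation}
It also follows that $k\mapsto f(k\chi_e\mid x)$ is non-decreasing and concave, where a function on $\Z_+$ is concave if its increments do not increase.

\subsection{Polymatroid}

An integral polymatroid is a polytope $P=\{x\in\R_+^E: x(X)\le\rho(X)\text{ for all }X\subseteq E\}$, where $\rho:2^E\to\Z_+$ is monotone and submodular and $\rho(\emptyset)=0$.
An independence oracle decides whether a given vector lies in $P$.
As in~\cite[Algorithm~5]{SY18}, the vector may be fractional; see Remark~\ref{rem:oracle} for oracles that accept only integer vectors.

A set $X$ is \emph{tight} for $x\in P$ if $x(X)=\rho(X)$.
If $X$ and $Y$ are tight, then so are $X\cup Y$ and $X\cap Y$, because
\[
x(X\cup Y)+x(X\cap Y)=\rho(X)+\rho(Y)\ge\rho(X\cup Y)+\rho(X\cap Y).
\]

\begin{lemma}[Edmonds~\cite{Edm70}]\label{lem:augment}
If $y,z\in P\cap\Z^E$ and $y(E)<z(E)$, then some $e$ satisfies $y(e)<z(e)$ and $y+\chi_e\in P$.
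\end{lemma}
\begin{proof}
Otherwise, every $e$ with $y(e)<z(e)$ lies in a set that is tight for $y$.
The union $A$ of these sets is tight, so $z(A)\le y(A)$.
Since $z\le y$ outside $A$, we get $z(E)\le y(E)$.
\end{proof}

The rank $r=\rho(E)$ can be computed in $O(n\log r)$ time.
Starting from $\zero$, raise each coordinate in turn as far as $P$ allows, by doubling and binary search.
Every element then lies in a tight set, so $E$ is tight.

\section{Cardinality Constraint}\label{sec:card}

We first describe the greedy procedure in the generality needed for all three constraints, and then specialize it.

\subsection{Greedy Procedure}

Let $h:\Z_+^E\to\R_+$ be monotone and DR-submodular, and let $w\in(0,1]^E$.
Let $\cF\subseteq\{0,\dots,C\}^E$ be down-closed, that is, $y\in\cF$ and $\zero\le x\le y$ imply $x\in\cF$ for integer vectors $x$.
We say that $e$ \emph{fits} $x$ if $x+\chi_e\in\cF$, and we call $\delta_e(x)=h(\chi_e\mid x)/w(e)$ the \emph{density} of $e$ at $x$.
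Let $\delta(x)$ be the largest density of an element that fits $x$, with $\delta(x)=0$ if none fits.
The procedure is Algorithm~\ref{alg:greedy}.
A \emph{step} is one execution of Line~\ref{line:step}.

\begin{algorithm}[ht]
\caption{$\Greedy(h,w,\cF,x_0,\eta)$}\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE $h$, $w$, and $\cF$ as above, $x_0\in\cF$, and $\eta\in(0,1)$.
\ENSURE A vector $x\in\cF$.
\STATE $x\leftarrow x_0$.
\FOR{$j=0,1,\dots,\lceil\epsilon^{-1}\ln(1/\eta)\rceil$}
  \STATE $\theta\leftarrow(1-\epsilon)^j\delta(x_0)$.
  \FOR{each $e\in E$}
    \WHILE{$e$ fits $x$ and $\delta_e(x)\ge\theta$}\label{line:while}
      \STATE $x\leftarrow x+\chi_e$.\label{line:step}
    \ENDWHILE
  \ENDFOR
\ENDFOR
\RETURN $x$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
The following hold for Algorithm~\ref{alg:greedy}.
\begin{enumerate}
\item[(1)] Every step from $x$ to $x+\chi_e$ satisfies $\delta_e(x)\ge(1-\epsilon)\delta(x)$.
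\item[(2)] The output $y$ satisfies $\delta(y)\le\eta\,\delta(x_0)$.
\item[(3)] The output can be computed with $O(\frac n\epsilon\log C\log\frac1\eta)$ density evaluations and membership tests.
\end{enumerate}
\end{lemma}
\begin{proof}
As $x$ grows, densities do not increase, and an element that no longer fits never fits again.
So once the condition in Line~\ref{line:while} fails for $e$ and $\theta$, it fails for every larger $x$.
Thus $\delta(x)\le\theta$ from the end of the pass with threshold $\theta$ onward.
This gives~(1) for every pass but the first, where $\delta(x)\le\delta(x_0)=\theta$.
It also gives~(2), since the last threshold is at most $\eta\,\delta(x_0)$.
For~(3), the while loop adds $k\chi_e$, where $k\le C$ is the least integer for which the condition fails at $x+k\chi_e$.
By the same monotonicity, binary search finds $k$.
\end{proof}

\subsection{Approximation Guarantee}

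Let $\lambda=\ee^{-(1-\epsilon)}$, so that $1/3<\lambda\le1/\ee+\epsilon$.
The next lemma is the usual greedy estimate.

\begin{lemma}\label{lem:progress}
Let $z\ge x_0$ be an integer vector and $W=w^\top(z-x_0)$. Suppose that
\begin{equation}\label{eq:room}
\text{if $x\in\cF$, $x\ge x_0$, and $w^\top x<w^\top z$, then every $e$ with $x(e)<z(e)$ fits $x$.}
\end{equation}
Then the output $y$ of $\Greedy(f,w,\cF,x_0,\eta)$ satisfies
\[
f(y)\ge(1-\lambda)f(z)+\lambda f(x_0)-\eta\,\delta(x_0)W.
\]
\end{lemma}
\begin{proof}
Let $\Delta(x)=\max\{f(z)-f(x),0\}$.
Call a vector $x$ of the run \emph{light} if $w^\top x<w^\top z$.
For light $x$, monotonicity, \eqref{eq:subadd}, and~\eqref{eq:room} give
\[
\Delta(x)\le f(z\vee x)-f(x)\le\sum_{e:\,x(e)<z(e)}(z(e)-x(e))\,w(e)\,\delta_e(x)\le W\delta(x).
\]
If $y$ is light, then $\Delta(y)\le\eta\,\delta(x_0)W$ by Lemma~\ref{lem:greedy}(2), and the claim follows since $f(z)\ge f(x_0)$.
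Otherwise, the steps taken from light vectors have total weight at least $W$.
By Lemma~\ref{lem:greedy}(1), such a step from $x$ to $x+\chi_e$ gains at least $(1-\epsilon)w(e)\Delta(x)/W$, and so
\[
\Delta(x+\chi_e)\le\exp\bigl(-(1-\epsilon)w(e)/W\bigr)\,\Delta(x).
\]
Multiplying these inequalities yields $\Delta(y)\le\lambda\Delta(x_0)=\lambda(f(z)-f(x_0))$.
\end{proof}

\begin{theorem}\label{thm:card}
Let $\cF=\{x\in\Z_+^E:x\le c,\ x(E)\le r\}$.
Then $\Greedy(f,\one,\cF,\zero,\epsilon/r)$ finds a $(1-1/\ee-2\epsilon)$-approximate solution in $O(\frac n\epsilon\log\|c\|_\infty\log\frac r\epsilon)$ time.
\end{theorem}
\begin{proof}
Condition~\eqref{eq:room} holds for $z=x^*$, because $x(E)<x^*(E)$ implies $x(E)+1\le r$.
Apply Lemma~\ref{lem:progress} with $W\le r$ and $\delta(\zero)\le\OPT$.
The running time is given by Lemma~\ref{lem:greedy}(3).
\end{proof}

\section{Polymatroid Constraint}\label{sec:poly}

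We now maximize $f$ over $P\cap\Z^E$.
Throughout this section, $T=n/\epsilon$.
The algorithm builds a fractional solution in $T$ iterations and then rounds it.

\subsection{Continuous Extension}

For $x\in\R_+^E$, let $\cD(x)$ be the distribution of the vector $\bar x$ obtained by rounding each entry independently up or down so that $\E[\bar x]=x$.
Following~\cite{SY18}, we set $F(x)=\E[f(\bar x)]$, which agrees with $f$ on integer vectors.
We need two properties of $F$.
\begin{enumerate}
\item[(a)] $F$ is concave in each single coordinate.
Indeed, as a function of $x(e)$, it is an average of piecewise linear interpolations of concave functions on $\Z_+$.
\item[(b)] On a cube $u+[0,1]^E$ with $u\in\Z_+^E$, $F$ is convex along the directions $\chi_i$ and $\chi_i-\chi_j$.
Indeed, on the cube $F$ is a polynomial that is affine in each coordinate, and $\partial_i\partial_jF$ is an average of terms $f(\chi_i\mid z+\chi_j)-f(\chi_i\mid z)\le0$.
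\end{enumerate}

Fix $x\in\R_+^E$. We measure the quality of a direction $y\in\Z_+^E$ by
\[
H(y)=\sum_{e\in E}H_e(y(e)),\qquad\text{where}\quad H_e(k)=\E_{\bar x\sim\cD(x)}[f(k\chi_e\mid\bar x)].
\]

\begin{lemma}\label{lem:step}
We have $H(x^*)\ge\OPT-F(x)$, and for every $y\in\Z_+^E$,
\[
F(x+y/T)-F(x)\ge\frac{1-\epsilon}{T}H(y).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:subadd} and monotonicity, $H(x^*)\ge\E[f(x^*\mid\bar x)]\ge\OPT-F(x)$.

Let $S$ contain each element with probability $1/T$, independently of the other elements and of $\bar x$.
The integer vector $Z=\bar x+\sum_{e\in S}y(e)\chi_e$ has independent entries and mean $x+y/T$.
By~(a), we can apply Jensen's inequality to one coordinate at a time, which gives $F(x+y/T)\ge\E[f(Z)]$.
The difference $f(Z)-f(\bar x)$ is never negative, and it equals $f(y(e)\chi_e\mid\bar x)$ when $S=\{e\}$.
Each of these $n$ disjoint events has probability $\frac1T(1-\frac1T)^{n-1}\ge\frac{1-\epsilon}T$.
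\end{proof}

\subsection{Computing a Direction}

We estimate $H$ from $m=\lceil9T\epsilon^{-1}\ln(2T)\rceil$ independent samples $\bar x_1,\dots,\bar x_m\sim\cD(x)$ by
\begin{equation}\label{eq:h}
h(y)=\sum_{e\in E}h_e(y(e)),\qquad\text{where}\quad h_e(k)=\frac1m\sum_{i=1}^mf(k\chi_e\mid\bar x_i).
\end{equation}
The samples stay fixed while we search for a direction.
Hence each $h_e$ is non-decreasing and concave, $h$ is monotone and DR-submodular, and $\Greedy$ can be run on $h$ exactly.

\begin{lemma}\label{lem:separable}
The output $y$ of $\Greedy(h,\one,P\cap\Z^E,\zero,\epsilon/r)$ satisfies $h(y)\ge(1-\epsilon)h(x^*)-\epsilon\,\OPT$.
\end{lemma}
\begin{proof}
The value $h(x^*)$ is the sum of the increments $h_e(k)-h_e(k-1)$ over all $e\in E$ and $1\le k\le x^*(e)$.
Sort these at most $r$ numbers as $v_1\ge v_2\ge\cdots$.
Fix $i\le x^*(E)$, and let $z(e)$ count those among $v_1,\dots,v_i$ that come from $e$.
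Then $z\le x^*$ and $z(E)=i$, and by concavity the first $z(e)$ increments of $h_e$ are all at least $v_i$.
Lemma~\ref{lem:augment} therefore shows that $\delta(y')\ge v_i$ for every $y'\in P\cap\Z^E$ with $y'(E)<i$.

If $i\le y(E)$, the $i$-th step gains at least $(1-\epsilon)v_i$ by Lemma~\ref{lem:greedy}(1).
If $i>y(E)$, then $v_i\le\delta(y)\le\epsilon\,\delta(\zero)/r$ by Lemma~\ref{lem:greedy}(2).
Summing over $i$ proves the claim, since $\delta(\zero)\le\max_{\chi_e\in P}f(\chi_e)\le\OPT$.
\end{proof}

\begin{lemma}\label{lem:sample}
With probability at least $1-\epsilon/T$, every $y\in P\cap\Z^E$ satisfies
\[
|h(y)-H(y)|\le\epsilon H(y)+3\epsilon\,\OPT.
\]
\end{lemma}
\begin{proof}
For $k\le\rho(\{e\})$, the vector $k\chi_e$ is feasible, so $0\le f(k\chi_e\mid\bar x)\le f(k\chi_e)\le\OPT$.
As $H_e$ is non-decreasing, we can split $\{0,\dots,\rho(\{e\})\}$ into at most $T+1$ intervals, on each of which $H_e$ varies by at most $\OPT/T$.
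Over all $e$, these intervals have at most $4nT$ endpoints.
By Lemma~\ref{lem:chernoff}, the inequality
\[
|h_e(k)-H_e(k)|\le\epsilon H_e(k)+\OPT/T
\]
fails at a given endpoint with probability at most $2(2T)^{-3}$.
So it holds at all endpoints except with probability $n/T^2=\epsilon/T$.
Since $h_e$ is non-decreasing, its values on an interval lie between its values at the two endpoints.
The inequality then holds for every $k\le\rho(\{e\})$, with $3\,\OPT/T$ in place of $\OPT/T$.
Take $k=y(e)$ and sum over $e$.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
Given $x\in P\cap\frac1T\Z^E$, we can find in $O(n^3+n\log T)$ time a random vector $\hat x\in P\cap\Z^E$ with $\E[f(\hat x)]\ge F(x)$.
\end{lemma}
\begin{proof}
Let $Q$ be the intersection of $P$ with the cube $\lfloor x\rfloor+[0,1]^E$.
We keep $Q$ fixed and move $x$ within $Q\cap\frac1T\Z^E$.
At every such point, the slack of each inequality defining $Q$ is a multiple of $1/T$.

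If $x$ is not integral, then $x\pm v/T\in Q$ for some $v$ of the form $\chi_i$ or $\chi_i-\chi_j$ with $i\ne j$.
Indeed, if some fractional coordinate $i$ lies in no tight set, take $v=\chi_i$.
Otherwise, let $A$ be a minimal tight set containing a fractional coordinate.
Since $x(A)$ is an integer, $A$ contains two fractional coordinates $i$ and $j$.
A tight set $X$ containing one of them contains both, because $X\cap A$ is tight and $A$ is minimal.
So we can take $v=\chi_i-\chi_j$.

We find such a $v$ by trying all $O(n^2)$ candidates.
A unit move along $v$ changes each slack by $0$ or $\pm1$.
Thus the segment $Q\cap(x+\R v)$ has its endpoints in $\frac1T\Z^E$, and binary search finds them in $O(\log T)$ time.
We move to one of the two endpoints at random, with probabilities chosen so that the mean is $x$.
By~(b), the expectation of $F$ does not decrease.
Since $x$ was interior to the segment, the move lowers the dimension of the smallest face of $Q$ containing the current point.
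Hence we reach an integral point after at most $n$ moves.
\end{proof}

\subsection{Final Algorithm}

Algorithm~\ref{alg:poly} combines the pieces above.

\begin{algorithm}[ht]
\caption{Polymatroid Constraint}\label{alg:poly}
\begin{algorithmic}[1]
\REQUIRE $f$, $P$, and $\epsilon$.
\ENSURE A vector in $P\cap\Z^E$.
\STATE $x\leftarrow\zero$.
\FOR{$t=1,\dots,T$}
  \STATE Draw $m$ fresh samples from $\cD(x)$ and define $h$ by~\eqref{eq:h}.
  \STATE $y\leftarrow\Greedy(h,\one,P\cap\Z^E,\zero,\epsilon/r)$.
  \STATE $x\leftarrow x+y/T$.
\ENDFOR
\RETURN the vector $\hat x$ obtained from $x$ by Lemma~\ref{lem:round}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
Algorithm~\ref{alg:poly} runs in $O(\frac{n^3}{\epsilon^4}\log\frac n\epsilon\log r\log\frac r\epsilon)$ time and returns a feasible vector $\hat x$.
With probability at least $1-\epsilon$, its loop ends with a vector $x$ such that
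\[
\E[f(\hat x)\mid x]\ge(1-1/\ee)(1-11\epsilon)\OPT.
\]
In particular, $\E[f(\hat x)]\ge(1-1/\ee-O(\epsilon))\OPT$.
\end{theorem}
\begin{proof}
The final $x$ is the average of $T$ integer points of $P$, so Lemma~\ref{lem:round} applies to it.
With probability at least $1-\epsilon$, the conclusion of Lemma~\ref{lem:sample} holds in all $T$ iterations.
In that case, Lemma~\ref{lem:separable} gives, in each iteration,
\[
(1+\epsilon)H(y)\ge h(y)-3\epsilon\,\OPT\ge(1-\epsilon)h(x^*)-4\epsilon\,\OPT\ge(1-\epsilon)^2H(x^*)-7\epsilon\,\OPT.
\]
Let $\Omega=(1-11\epsilon)\OPT$.
Since $1-4\epsilon\le(1-\epsilon)^3/(1+\epsilon)\le1$, Lemma~\ref{lem:step} yields
\[
T\bigl(F(x+y/T)-F(x)\bigr)\ge\frac{(1-\epsilon)^3}{1+\epsilon}\bigl(\OPT-F(x)\bigr)-7\epsilon\,\OPT\ge\Omega-F(x).
\]
By induction, $\Omega-F(x)\le(1-1/T)^T\Omega\le\Omega/\ee$ at the end of the loop.
Lemma~\ref{lem:round} now gives the stated guarantee.

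A density of $h$ is evaluated in $O(m)$ time.
By Lemma~\ref{lem:greedy}(3), the loop takes $O(Tm\cdot\frac n\epsilon\log r\log\frac r\epsilon)$ time.
This is the stated bound, and it dominates the cost of rounding.
\end{proof}

\begin{remark}\label{rem:oracle}
Only Lemma~\ref{lem:round} queries $P$ at fractional points.
If the oracle accepts only integer vectors, that lemma can be replaced by the rounding used in~\cite{SY18}, which adds the $O(n^8)$ term charged there.
Namely, $Q-\lfloor x\rfloor$ is the independence polytope of the matroid $\{S:\lfloor x\rfloor+\sum_{e\in S}\chi_e\in P\}$~\cite{Edm70}.
Cunningham's algorithm~\cite{Cun84} writes $x-\lfloor x\rfloor$ as a convex combination of independent sets.
Swap rounding~\cite{CVZ10} turns this combination into a random independent set $S$ with $\E[f(\lfloor x\rfloor+\sum_{e\in S}\chi_e)]\ge F(x)$.
So the running time is within the bound of~\cite{SY18} in this model too.
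\end{remark}

\section{Knapsack Constraint}\label{sec:knap}

In this section, the feasible set is $\cF=\{x\in\Z_+^E:x\le c,\ w^\top x\le1\}$, where $c\in\Z_+^E$ and $w\in(0,1]^E$.

\subsection{DR-Submodular Functions}

Algorithm~\ref{alg:knap} starts the greedy procedure from every feasible vector with at most two units.
Its analysis is that of~\cite{FNS23}, applied to units.

\begin{algorithm}[ht]
\caption{Knapsack Constraint}\label{alg:knap}
\begin{algorithmic}[1]
\REQUIRE $f$, $c$, $w$, and $\epsilon$.
\ENSURE A vector in $\cF$.
\FOR{each $x_0\in\cF$ with $x_0(E)\le2$}
  \STATE Run $\Greedy(f,w,\cF,x_0,\epsilon\wmin)$.
\ENDFOR
\RETURN the output with the largest value of $f$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pair}
Let $x_0$ maximize $f$ among the vectors $\chi_a+\chi_b\le x^*$, where $a=b$ is allowed.
Then $f(\chi_e\mid x_0)\le f(x_0)/2$ for every $e$ with $x_0(e)<x^*(e)$.
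\end{lemma}
\begin{proof}
Write $x_0=\chi_a+\chi_b$.
Since $\chi_a+\chi_e\le x^*$, we have $f(\chi_e\mid x_0)\le f(\chi_e\mid\chi_a)\le f(x_0)-f(\chi_a)$.
The same holds with $b$ in place of $a$.
Add the two inequalities and use $f(\chi_a)+f(\chi_b)\ge f(x_0)$.
\end{proof}

\begin{theorem}\label{thm:knap}
Algorithm~\ref{alg:knap} finds a $(1-1/\ee-2\epsilon)$-approximate solution in $O(\frac{n^3}\epsilon\log\|c\|_\infty\log\frac1{\epsilon\wmin})$ time.
\end{theorem}
\begin{proof}
There are $O(n^2)$ runs, so the running time follows from Lemma~\ref{lem:greedy}(3).
If $x^*(E)\le2$, one run starts at $x^*$.
Otherwise, consider the run that starts at the vector $x_0$ of Lemma~\ref{lem:pair}.
Let $e^*$ have the largest weight among the elements $e$ with $x_0(e)<x^*(e)$, and let $z=x^*-\chi_{e^*}\ge x_0$.
Then $f(z)\ge\OPT-f(\chi_{e^*}\mid x_0)\ge\OPT-f(x_0)/2$.

To check~\eqref{eq:room}, let $x\ge x_0$ with $w^\top x<w^\top z$ and $x(e)<z(e)$.
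Then $w(e)\le w(e^*)$, and so $w^\top x+w(e)\le w^\top x^*\le1$.
As $x(e)<c(e)$, the element $e$ fits $x$.
Moreover, $W\le1$ and $\wmin\delta(x_0)\le\OPT$.
By Lemma~\ref{lem:progress}, the output $y$ of this run satisfies
\[
f(y)\ge(1-\lambda)\Bigl(\OPT-\frac{f(x_0)}2\Bigr)+\lambda f(x_0)-\epsilon\,\OPT\ge(1-\lambda-\epsilon)\OPT,
\]
where the last inequality uses $\lambda>1/3$.
\end{proof}

\subsection{Lattice Submodular Functions}\label{sec:lattice}

Now let $f$ be monotone and lattice submodular.
A cardinality constraint is the special case $w=\one/r$.
We restrict each coordinate to a few values and then pass to a set function.

Lowering $c$ if necessary, we assume $c(e)w(e)\le1$ for all $e$.
Then $d=\max_ef(c(e)\chi_e)$ is at most $\OPT$.
Put $q=1/\epsilon$, and let $K_e\subseteq\{0,\dots,c(e)\}$ consist of the following integers:
\begin{itemize}
\item for each $j=0,\dots,q^2$, the least $k\le c(e)$ with $f(k\chi_e)\ge j\epsilon^2d$, if there is one;
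\item the numbers $\min\{\lfloor(1+\epsilon)^j\rfloor,c(e)\}$ for $j\ge0$.
\end{itemize}
Levels of the first kind resemble the guesses of function values in~\cite{SY18,FK20}.
Rounding $k\le c(e)$ down to $K_e$ lowers $f(k\chi_e)$ by at most $\epsilon^2d$, and rounding it up to $K_e$ multiplies $k$ by at most $1+\epsilon$.
The sets $K_e$ have total size $O(N)$, where
\[
N=n\epsilon^{-2}+n\epsilon^{-1}\log\|c\|_\infty,
\]
and binary search constructs them in $O(N/\epsilon)$ time.
The next proof is a standard shifting argument.

\begin{lemma}\label{lem:levels}
Some $z\in\cF$ with $z(e)\in K_e$ for all $e$ satisfies $f(z)\ge(1-2\epsilon)\OPT$.
\end{lemma}
\begin{proof}
Order the elements as $e_1,\dots,e_n$ by non-increasing cost $w(e)x^*(e)$.
For $s=1,\dots,q$, let $x^s$ be $x^*$ with the coordinates $e_s,e_{s+q},e_{s+2q},\dots$ set to zero.
These $q$ classes partition $E$, and the value of $x^*$ restricted to a set $X$ is a submodular function of $X$.
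Hence $\sum_s(f(x^*)-f(x^s))\le f(x^*)$, and we can fix $s$ with $f(x^s)\ge(1-\epsilon)\OPT$.

Obtain $z$ from $x^s$ by rounding each coordinate $e_i$ down to $K_{e_i}$ if $i<s$, and up if $i>s$.
Each coordinate that was set to zero cost at least as much as each of the next $q-1$ coordinates, so it pays for their increase.
Thus $z\in\cF$.
By lattice submodularity, lowering coordinate $e$ of any vector from $k$ to $k'$ loses at most $f(k\chi_e)-f(k'\chi_e)$.
Fewer than $q$ coordinates are rounded down, so they lose at most $q\epsilon^2d\le\epsilon\,\OPT$ in total.
\end{proof}

\begin{theorem}\label{thm:lattice}
For monotone lattice submodular $f$, a $(1-1/\ee-4\epsilon)$-approximate solution under a knapsack constraint can be found deterministically in $O(\frac{N^3}\epsilon\log\frac1{\epsilon\wmin})$ time.
\end{theorem}
\begin{proof}
Let $V=\{(e,k):e\in E,\ k\in K_e\setminus\{0\}\}$, and give $(e,k)$ the weight $kw(e)\in[\wmin,1]$.
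For $S\subseteq V$, let $x_S=\bigvee_{(e,k)\in S}k\chi_e$ and $g(S)=f(x_S)$.
Since $x_{S\cup S'}=x_S\vee x_{S'}$ and $x_{S\cap S'}\le x_S\wedge x_{S'}$, the set function $g$ is monotone and submodular.
If $S$ has weight at most $1$, then $x_S\in\cF$.
Conversely, the vector $z$ of Lemma~\ref{lem:levels} equals $x_S$ for a set $S$ of weight $w^\top z\le1$.
It remains to apply Theorem~\ref{thm:knap}, with all upper bounds equal to $1$, to the DR-submodular function on $\Z_+^V$ that maps a vector to the value of $g$ on its support.
\end{proof}

Ene and Nguyen~\cite{EN19} give a randomized $(1-1/\ee-\epsilon)$-approximation for monotone submodular set functions on $N$ elements under a knapsack constraint, with running time $(1/\epsilon)^{O(1/\epsilon^4)}N\log^2N$.
Applying it to $g$ gives a nearly linear running time for each fixed $\epsilon$.

\begin{remark}\label{rem:counter}
Algorithm~3 of~\cite{SY18} has no constant approximation ratio.
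Let $E=\{a,b\}$, $r\ge3$, $c(a)=1$, and $c(b)=r$.
Let $f(x)=f_a(x(a))+f_b(x(b))$, where $f_a$ jumps from $0$ to $2$ at $1$, and $f_b$ jumps from $0$ to $r$ at $r$.
This function is monotone and lattice submodular.
The algorithm accepts $\chi_a$, whose average gain is $2$, at a higher threshold than $r\chi_b$, whose average gain is $1$.
After that, $r\chi_b$ exceeds the budget.
The output has value $2$, whereas $\OPT=r$.

More generally, for a monotone submodular set function $g$ and positive integers $c(e)$, the function $x\mapsto g(\{e:x(e)\ge c(e)\})$ is monotone and lattice submodular.
Maximizing it subject to $x(E)\le r$ is the knapsack problem for $g$ with weights $c$ and budget $r$.
The bound stated in~\cite{SY18} would therefore give a $(1-1/\ee-\epsilon)$-approximation for that problem in $\widetilde O(n/\epsilon^2)$ time when weights and values are polynomially bounded integers.
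To our knowledge, no such algorithm is known.
\end{remark}

\end{document}
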